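# One bend and quadratic area suffice for right-angle-crossing drawings of 1-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex 1-planar graph has a 1-planar right-angle-crossing (RAC) drawing with at most one bend per edge on a grid of size $(4n-7)\times(4n-7)$. No polynomial area bound was known before. The drawing preserves the given embedding for a class of embeddings that contains all NIC-planar and all crossing-minimal ones. With two bends per edge, every 1-planar embedding can be preserved in area $O(n^2)$, which improves the previous bound $O(n^6)$. Both area bounds are asymptotically optimal, and both drawings can be computed in linear time.

## 1. Introduction

A drawing of a simple graph is *1-planar* if every edge is crossed at most once. As usual, adjacent edges do not cross, so every crossing has four distinct endpoints. The drawing is *NIC-planar* if, in addition, any two crossings share at most one endpoint. A *1-plane* (*NIC-plane*) graph is a graph given with such an embedding, including its outer face.

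A polyline drawing is *RAC* if all crossings are at right angles. It lies *on a $w\times h$ grid* if its vertices, bends and crossings are distinct integer points of $[0,w]\times[0,h]$. Throughout, $n\ge3$ is the number of vertices.

### Previous results

Some 1-planar graphs have no straight-line RAC drawing [9]. Bekos, Didimo, Liotta, Mehrabi and Montecchiani [3] proved that one bend per edge always suffices, but their drawings may need exponential area. Improving a result of Liotta and Montecchiani [13], Chaplick, Lipp, Wolff and Zink [7] proved the following.

- Every NIC-plane graph has an embedding-preserving 1-bend RAC drawing on a $(16n-32)\times(8n-16)$ grid.
- Every 1-plane graph has an embedding-preserving 2-bend RAC drawing on an $O(n^3)\times O(n^3)$ grid.

They also made the algorithm of [3] embedding-preserving, without a polynomial area bound. To my knowledge these are still the best results. Chaplick et al. ask whether every 1-planar graph has a 1-bend RAC drawing of polynomial area, a question that goes back to [3]. They also ask whether area $o(n^6)$ is possible for 1-plane graphs with two bends.

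### New results

We answer both questions with optimal bounds. Call a 1-planar embedding *reduced* if no crossed edge has both its ends among the four endpoints of another crossing. Every NIC-planar embedding is reduced. By Lemma 4, so is every 1-planar embedding with the minimum number of crossings.

**Theorem 1.** Every $n$-vertex 1-planar graph has a 1-planar RAC drawing with at most one bend per edge on a $(4n-7)\times(4n-7)$ grid. Given a 1-planar embedding, the drawing can be computed in $O(n)$ time. If the embedding is reduced, the drawing preserves it.

**Theorem 2.** Every $n$-vertex 1-plane graph has an embedding-preserving RAC drawing with at most two bends per edge on a $5n\times3n$ grid. It can be computed in $O(n)$ time.

**Proposition 3.** For infinitely many $n$ there is an $n$-vertex planar graph all of whose 1-planar polyline grid drawings have width and height $\Omega(n)$, whatever the embedding and the number of bends.

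Theorem 1 extends the first result of [7] to all 1-planar graphs. On NIC-plane graphs it also lowers the area bound by a factor of about eight. In both theorems, every crossing is between a horizontal and a vertical segment, so the drawings are *axis-parallel RAC* in the sense of [2].

### Method and credit

We construct a rectangle-of-influence drawing on the vertices, bends and crossings. The validity of such a drawing depends only on the order of its coordinates. We can therefore nest subdrawings at arbitrarily small scales and replace coordinates by their ranks at the end. This avoids the exponential cost of the recursion in [3]. The main work, in Section 4, is to build such a drawing with one bend per edge and axis-parallel crossings.

Kites and the decomposition at parallel edges are taken from [3]. Canonical orderings were applied to graphs with kites in [1, 7]. For incremental rectangle-of-influence drawings of planar graphs, see [4, 5]. Theorem 2 builds on the visibility approach to 1-planar graphs in [6, 10, 13]. Proposition 3 adapts the classical nested-triangles argument.

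## 2. Lenses

A *lens* is a connected loopless plane multigraph whose outer face is bounded by two parallel edges and whose inner faces are bounded by simple cycles of length 3 or 4. The two outer vertices are its *poles*. Its quadrilateral faces are *kites*.

Each kite carries two crossing *diagonals*, which we do not count as edges of the lens. A lens is *tame* if no diagonal has the same ends as an edge or as another diagonal. It is *prime* if its two outer edges are its only pair of parallel edges.

**Lemma 4.**

(a) Any 1-planar embedding can be made reduced by rerouting some crossed edges without crossings.

(b) Every 1-plane graph $G$ is an embedded subgraph of a lens of size $O(n)$ together with its diagonals. If the embedding of $G$ is reduced, the lens is tame.

Both constructions take linear time.

*Proof.* Around each crossing add four uncrossed *sides*. Each side joins two consecutive endpoints of the crossing and runs close to the two corresponding half-edges. The sides bound a quadrilateral containing only the crossing pair. Parallel edges are allowed.

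Suppose that a crossed edge has both its ends among the endpoints of another crossing. Since $G$ is simple, these ends are consecutive around that crossing, so the edge is parallel to a side. Hence an embedding is reduced exactly if no crossed edge is parallel to a side.

(a) Find all crossed edges that are parallel to a side, using radix sort. Reroute each along one such side, and discard the unused sides. The remaining crossings are among the original ones, so the result is reduced.

(b) Keep all sides and remove the crossed edges, which become the diagonals of the quadrilaterals. Enclose everything in two parallel edges on two new vertices. Make the multigraph connected by adding paths of length two with new middle vertices. Finally, put a new vertex in every inner face other than the quadrilaterals of crossings, and join it to every corner of that face.

As there are no loops, each new face is a triangle on three distinct vertices. So we have a lens. Every added edge other than a side has a new endpoint. Since $G$ is simple, the lens is tame when the embedding is reduced. ∎

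## 3. Clean drawings

The *nodes* of a polyline drawing are its vertices, bends and crossings. They cut the drawing into *segments*, which form a plane straight-line drawing.

The *box* of a segment is the relative interior of the smallest axis-parallel rectangle containing it. For a horizontal or vertical segment, this is the open segment itself. A drawing is *clean* if no box contains a node. This is the open rectangle-of-influence condition.

**Lemma 5 (respacing).** Move the nodes of a clean drawing so that all relations $<,=,>$ among their $x$-coordinates, and among their $y$-coordinates, are preserved. The result is a clean drawing with the same embedding. Horizontal and vertical segments stay horizontal and vertical.

*Proof.* Interpolate linearly between the two placements. The relations hold throughout, so nodes stay distinct and no node enters a box. In particular, no node ever lies in the interior of a segment. Two segments can acquire a new intersection only through such an event. Hence the motion is an isotopy. ∎

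A point $\beta$ *dominates* a point $\alpha$, written $\alpha\le\beta$, if $x(\alpha)\le x(\beta)$ and $y(\alpha)\le y(\beta)$. A drawing is *cornered* at $u,v$ if $u$ is strictly left of and above all other nodes, and $v$ is strictly right of and below all other nodes.

In a cornered drawing, the maximal nodes under $\le$ form a sequence $u=c_0,c_1,\dots,c_m=v$ with strictly increasing $x$ and strictly decreasing $y$. We call the polyline through them the *roof*. It need not be part of the drawing.

**Lemma 6.** In a clean cornered drawing:

(a) no box contains a point that dominates a maximal node;

(b) no point of the drawing lies strictly above the roof.

*Proof.* (a) Suppose that $\omega\ge c_i$ lies in the box of a segment $\alpha\beta$. If the segment does not have negative slope, one of its ends dominates $\omega$ and differs from it. This contradicts the maximality of $c_i$.

Otherwise let $\alpha$ be the upper left end. Then $y(\alpha)>y(c_i)$, so maximality gives $x(\alpha)<x(c_i)$. Likewise $x(\beta)>x(c_i)$ and $y(\beta)<y(c_i)$. Thus $c_i$ lies in the box, a contradiction.

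(b) Suppose that a point $\omega$ of a segment $\alpha\beta$ lies above the roof. No node dominates $\omega$, so the segment has negative slope and $\omega$ is interior to it. Let $\alpha$ be its upper left end. By (a), $\omega$ lies in the open rectangle spanned by some $c_i$ and $c_{i+1}$.

Since $y(\alpha)>y(c_{i+1})$, the node $\alpha$ is dominated by some $c_j$ with $j\le i$. Hence $x(\alpha)\le x(c_i)$. If $y(\alpha)>y(c_i)$, then $x(\alpha)<x(c_i)$ and $c_i$ lies in the box of $\alpha\beta$. So $\alpha\le c_i$, and symmetrically $\beta\le c_{i+1}$. Therefore a point of the segment $c_ic_{i+1}$ dominates $\omega$, a contradiction. ∎

An embedding-preserving drawing of a lens and its diagonals is *good* if it satisfies the following conditions.

- **(G1)** It is clean and cornered at the poles.
- **(G2)** Every edge has exactly one bend. This bend lies strictly between the ends of the edge in both coordinates, and it shares neither coordinate with another node.
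- **(G3)** Every diagonal has exactly one bend. At every crossing, one diagonal is horizontal and the other is vertical.

Bends with a straight angle are allowed.

**Proposition 7.** Every tame lens has a good drawing.

*Reduction to prime lenses.* We use induction on the number of edges. Suppose that the tame lens $L$ has parallel edges $f,f'$ with ends $p,q$, and that they are not the two outer edges. Let $L_1$ consist of $f$, $f'$ and everything they enclose. Obtain $L_0$ from $L$ by replacing $L_1$ with a single edge $pq$. Both are tame lenses with fewer edges, so they have good drawings $\Gamma_0$ and $\Gamma_1$.

Let $z$ be the bend of the new edge in $\Gamma_0$. By (G2), $p$ and $q$ lie in opposite open quadrants around $z$. Choose an axis-parallel square $Q$ centred at $z$ so small that:

- every point of $Q$ compares with every other node of $\Gamma_0$ as $z$ does, in both coordinates;
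- the convex hulls of $Q\cup\{p\}$ and $Q\cup\{q\}$ meet the rest of $\Gamma_0$ only in $p$ and $q$.

Rotate $\Gamma_1$ by a multiple of $90^\circ$ so that its poles lie in the same diagonal directions as $p$ and $q$ do from $z$. Scale its non-pole nodes into $Q$, and put its poles at $p$ and $q$. By Lemma 5 this is a clean drawing of $L_1$ with the correct embedding. Substitute it for the new edge.

The second property of $Q$ shows that the result has the embedding of $L$. By the first property, no remaining box of $\Gamma_0$ contains an inserted node. Also by the first property, the box of a segment $pw$ with $w\in Q$ contains no remaining node of $\Gamma_0$, because the box of $pz$ contained none. The same holds at $q$, and all other inserted boxes lie in $Q$. So the result is clean. The other conditions are inherited from $\Gamma_0$ and $\Gamma_1$.

It remains to prove Proposition 7 for prime lenses.

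## 4. Drawing a prime lens

Let $L$ be a prime tame lens with poles $u,v$ and outer edges $e_1,e_2$. Name the edges so that the interior of $L$ lies to the left of $e_1$ directed from $u$ to $v$.

The graph $H=L-e_2$ is simple. Its outer cycle is the boundary of the inner face of $L$ at $e_2$, with $e_1$ in place of $e_2$. Thus all faces of $H$ are bounded by 3-cycles or 4-cycles. The diagonals of these 4-cycles are pairwise distinct non-edges of $H$.

### 4.1 The order of construction

**Lemma 8.** $H$ is a triangle or is 3-connected.

*Proof.* $H$ is 2-connected because all its faces are bounded by cycles. Suppose that $\{p,q\}$ separates $H$. Each component of $H-\{p,q\}$ contains a neighbour of $p$. List the edges at $p$ cyclically, omitting $pq$ if it exists. In at least two places, consecutive edges $pa,pb$ lead to different components.

If no edge $pq$ lies at such a place, then $pa$ and $pb$ bound a common face. That face must contain $q$, so it is the 4-cycle $p,a,q,b$, with diagonal $pq$. Hence $pq$ is either both an edge and a diagonal, or a diagonal of two faces. Both cases are excluded. ∎

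We use Kant's canonical ordering [12]. For a 3-connected plane graph $H$ with outer edge $uv$, one can compute in linear time a vertex partition $V_1=\{u,v\},V_2,\dots,V_K$ with the following properties. Here $2\le k\le K$, and $H_k$ is the subgraph induced by $V_1\cup\dots\cup V_k$.

- **(K1)** $H_k$ is 2-connected. Its outer cycle consists of $uv$ and a $u$–$v$ path $P_k$, called the *contour*. The rest of $H$ lies in its outer face.
- **(K2)** $V_k$ is a subpath of $P_k$. It is a single vertex, or all its vertices have degree 2 in $H_k$.
- **(K3)** If $k<K$, every vertex of $V_k$ has a neighbour outside $H_k$.

A triangle trivially has such an ordering. Put $P_1=H_1=e_1$, and order all contours from $u$ to $v$.

*Step $k$* adds $V_k$. Let $p$ and $q$ be the first and last vertices of $V_k$. Let $a$ and $b$ be the first and last neighbours of $V_k$ on $P_{k-1}$. By (K1), $a\ne b$. Since faces have length at most four, there are two kinds of step.

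- *Singleton step.* Here $p=q$. Consecutive neighbours of $p$ are joined on $P_{k-1}$ by an edge or by a path $l,s,r$. In the second case $l,s,r,p$ is a kite. We call $l,s,r$ its *base* and $s$ its *foot*, and we say that the step *closes* this kite.
- *Pair step.* Here $V_k=\{p,q\}$ with $p\ne q$. The vertices $a,b$ are adjacent on $P_{k-1}$, and $a,b,q,p$ is a kite.

An edge leaves the contour at most once, so the bases of different kites are edge-disjoint.

**Lemma 9.** Let a kite with base $l,s,r$ be closed in step $k$. Let $j<k$ be the least index with $l,s,r\in H_j$. Then the base is a subpath of each of $P_j,\dots,P_{k-1}$, and $s$ has no neighbour outside $H_j$. In the notation of step $j$, exactly one of the following holds:

- *(left)* $r=p$, $s=a$, and $l$ is the predecessor of $a$ on $P_{j-1}$;
- *(right)* $l=q$, $s=b$, and $r$ is the successor of $b$ on $P_{j-1}$.

*Proof.* The base lies in $H_j$ and on $P_{k-1}$. An existing edge that is off the contour never returns to it, which proves the first assertion.

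A step that gives $s$ a new neighbour removes one of the two contour edges at $s$ from the contour. So $s$ gains no neighbour in steps $j+1,\dots,k-1$. It gains none in step $k$, after which it is an inner vertex.

By (K3), $s\notin V_j$. As $V_j$ is a subpath of $P_j$ that meets the base, it contains exactly one of $l$ and $r$. These are the two cases. ∎

We say that step $j$ *opens* the kite on the left or on the right. The kite is *open* from then until it is closed. A step opens at most one kite on each side. We will draw the crossing of such a kite as soon as it is opened, before its fourth vertex is placed.

### 4.2 The invariant

We construct drawings $\Gamma_k$ with two properties.

**(I1)** $\Gamma_k$ consists of:

- the graph $H_k$;
- both diagonals of each kite that is an inner face of $H_k$;
- for each open kite with base $l,s,r$, the diagonal $lr$ and the straight initial part of the other diagonal, from $s$ across $lr$ to its bend. We call this bend *pending*.

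These diagonals form the only crossings. The drawing is clean and cornered at $u,v$, and everything drawn so far satisfies (G2) and (G3).

**(I2)** The sequence of maximal nodes of $\Gamma_k$ is obtained as follows. List the vertices and bends along $P_k$. For each open kite, replace the three nodes strictly between $l$ and $r$ by its pending bend.

The maximal nodes therefore alternate between vertices and bends.

For $\Gamma_1$, put $u=(0,2)$ and $v=(2,0)$, and give $e_1$ the bend $(1,1)$.

### 4.3 One step

If step $k$ opens a kite on the left, let $a^*$ be the predecessor of $a$ on $P_{k-1}$. Otherwise let $a^*=a$. Define $b^*$ symmetrically.

By Lemma 9, no neighbour of $V_k$ is the foot of a kite that is already open. By edge-disjointness of bases, neither is $a^*$ or $b^*$. So all these vertices are maximal nodes of $\Gamma_{k-1}$.

Let $A$ be the maximal node just after $a^*$, and let $B$ be the one just before $b^*$. Both are bends, and possibly $A=B$. Call the maximal nodes from $A$ to $B$ *covered*. By (I2):

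- the covered vertices are exactly the neighbours of $V_k$ on $P_{k-1}$ other than $a^*$ and $b^*$;
- the covered pending bends belong exactly to the kites closed in this step.

Using Lemma 5, respace $\Gamma_{k-1}$ so that all coordinates are nonzero multiples of 10 and

$$x(B)<0<x(b^*),\qquad y(A)<0<y(a^*). \tag{1}$$

Both coordinates of every covered node are now at most $-10$. Write $[\alpha,\beta,\gamma]$ for the polyline from $\alpha$ to $\gamma$ with bend $\beta$. We add three parts to the drawing.

**Centre, in a singleton step.** Put $p=q=(0,0)$. For every covered vertex $w$, draw the edge $[w,\,w+(1,1),\,p]$. Join every covered pending bend straight to $p$, which completes its diagonal.

**Centre, in a pair step.** Put $p=(0,3)$ and $q=(3,0)$. Draw the edge $[p,(2,2),q]$ and the diagonals
$$[q,(-2,0),a]\quad\text{and}\quad[p,(0,-2),b].$$
They cross at the origin. If $a$ is covered, draw the edge $[a,(-3,1),p]$. If $b$ is covered, draw the edge $[b,(1,-3),q]$.

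**Left part, in either kind of step.**

- If $a^*=a$, put $\lambda=(-1,4)$ and draw the edge $[a,\lambda,p]$.
- Otherwise put $\lambda=(x(a),4)$. Draw the diagonal $[p,\,(x(a)-1,\,y(p)),\,a^*]$, and join $a$ vertically to $\lambda$. They cross at $(x(a),y(p))$, and $\lambda$ is the new pending bend.

**Right part, in either kind of step.**

- If $b^*=b$, put $\rho=(4,-1)$ and draw the edge $[b,\rho,q]$.
- Otherwise put $\rho=(4,y(b))$. Draw the diagonal $[q,\,(x(q),\,y(b)-1),\,b^*]$, and join $b$ horizontally to $\rho$. They cross at $(x(q),y(b))$, and $\rho$ is the new pending bend.

### 4.4 Verification

The construction is symmetric under exchanging $x$ with $y$ and left with right, so we omit symmetric cases. "Old" refers to $\Gamma_{k-1}$.

**(i) New nodes avoid old boxes.** Every new node dominates a covered node and differs from it. So it is not an old node, and by Lemma 6(a) it lies in no old box.

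**(ii) New boxes avoid old nodes, and new segments avoid the old drawing.** Consider a new segment not incident with $a^*$ or $b^*$. Both its ends dominate one common covered node $c$. By the maximality of $c$, its box contains no old node. The segment lies strictly above the old roof, except possibly for the endpoint $c$.

Now consider a new segment $a^*\omega$. Both coordinates of $\omega$ are larger than those of $A$. So, apart from $a^*$, the segment lies strictly above the old roof. Its box lies in the region $\{x>x(a^*),\ y>y(A)\}$. This region contains no old node, since $a^*$ and $A$ are consecutive maximal nodes.

By Lemma 6(b), new segments therefore meet the old drawing only in their prescribed endpoints.

**(iii) New boxes avoid new nodes.** The listed coordinates put no node inside a horizontal or vertical new segment. All nodes are integer points, so boxes of width or height one are empty. The following segments remain.

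- *Segments at $a^*$.* If the other end is $(-1,4)$, the box lies above all new nodes. Otherwise it lies to the left of all new nodes.
- *Central segments $gp$ in a singleton step.* Here $g$ is a point $w+(1,1)$ or a covered pending bend. These points $g$ are pairwise incomparable, because the covered nodes are pairwise incomparable and differ by at least 10 in each coordinate. All other new nodes have $x\ge0$ or $y\ge0$. So these boxes are empty.
- *In a pair step with $a$ covered, the segments from $a$ to $(-3,1)$, from $a$ to $(-2,0)$, and from $(-3,1)$ to $(0,3)$.* The only new nodes with $x(a)<x<0$ are $(-3,1)$ and $(-2,0)$. Neither lies in any of the three boxes.

**(iv) New segments meet only as prescribed.** By (ii) and (iii), two new segments with a common endpoint do not overlap.

*Singleton step.* The central segments $gp$ share the endpoint $p$. A short segment from $w$ to $w+(1,1)$ misses all central segments belonging to other covered nodes, by the spacing of those nodes.

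Apart from $p$, the centre lies in $\{x<0,\ y<0\}$. The left part other than $a\lambda$ lies in $\{x\le0\le y\}$. The right part other than $b\rho$ lies in $\{y\le0\le x\}$.

If the vertical piece $a\lambda$ is present, then $a$ is the leftmost covered node that receives a new segment. The centre and the right part then lie strictly to the right of $a\lambda$, except for the point $a$. The segment at $a^*$ lies strictly to its left. So $a\lambda$ has only its prescribed crossing.

*Pair step.* First omit the straight pieces that end at $a^*,a,b$ or $b^*$. What remains consists of:

- the two pieces on the coordinate axes;
- the edge $[p,(2,2),q]$;
- one or two pieces at $p$ that otherwise lie in $\{x<0,\ y\ge1\}$;
- the symmetric pieces at $q$.

These meet only in common endpoints and at the origin.

Of the pieces at $a$ or $a^*$, the one ending at $(-1,4)$, if present, lies in $\{y\ge4\}$. The others lie in $\{x\le-2\}$. If $a$ is not covered, this half-plane meets the list above only in $(-2,0)$. If $a$ is covered, the two slanted pieces at $a$ lie in $\{y\le1\}$ and meet the list only at their upper ends. In that case $a\lambda$ meets the list only in its prescribed crossing, and the piece at $a^*$ lies to the left of everything else that is new.

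Finally, compare a piece at $a$ or $a^*$ with a piece at $b$ or $b^*$. A piece at $a^*$ lies in $\{y\ge0\}$, while all pieces at $b$ or $b^*$ lie in $\{y<0\}$. By symmetry, only pieces $a\alpha$ and $b\beta$ with both $a$ and $b$ covered remain. For these,
$$\alpha\in\{(-2,0),\,(-3,1),\,(x(a),4)\},\qquad \beta\in\{(0,-2),\,(1,-3),\,(4,y(b))\}.$$
The line $a\alpha$ is vertical or has positive slope. The point $b$ is strictly right of and below $a$, and $\beta$ is strictly right of and below $\alpha$. So $b$ and $\beta$ lie strictly on the same side of that line, and the two pieces are disjoint.

**(v) The remaining conditions.** All new nodes lie strictly inside the rectangle spanned by $a^*$ and $b^*$, so the drawing stays cornered. Condition (G3) holds by construction.

The new bends of edges are among the points $w+(1,1)$, $(2,2)$, $(-3,1)$, $(1,-3)$, $(-1,4)$ and $(4,-1)$. Each lies strictly between the ends of its edge and has its own row and column. The only old coordinates used by new nodes are $x(a)$ and $y(b)$, which belong to vertices. Hence (G2) holds for old and new edges.

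The maximal nodes from $a^*$ to $b^*$ are now
$$a^*,\ \lambda,\ p,\ \rho,\ b^*\qquad\text{or}\qquad a^*,\ \lambda,\ p,\ (2,2),\ q,\ \rho,\ b^*.$$
Indeed, these nodes are pairwise incomparable, and every other new or covered node is dominated by $p$ or $q$. This proves (I1) and (I2) for $\Gamma_k$.

### 4.5 The last face

No kite is open in $\Gamma_K$. Put $a^*=u$ and $b^*=v$, define $A$, $B$ and the covered nodes as before, and respace as in (1). If the inner face of $L$ at $e_2$ is a kite, write $P_K=u,a,b,v$ and draw the diagonals
$$[b,\,(x(b),4),\,u]\quad\text{and}\quad[a,\,(4,y(a)),\,v].$$
They cross at $(x(b),y(a))$, where the first is vertical and the second horizontal. Whether or not that face is a kite, draw $e_2$ as $[u,(5,5),v]$.

Arguments (i) and (ii) apply unchanged. The box of a new segment at $u$ lies left of or above all new nodes, and symmetrically at $v$. The new segments at $u$ lie in $\{y\ge4\}$ and those at $v$ lie in $\{x\ge4\}$. The diagonal at $u$ has $x<0$, and the diagonal at $v$ has $y<0$. Hence there is no further crossing, and (G1)–(G3) hold.

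It remains to check the embedding. Everything after step 1 is drawn above $e_1$, so the face below $e_1$ is unbounded. The cycle $H_2$ is drawn with its interior to the left of $e_1$, and all later edges are drawn outside it. It therefore bounds the face to the left of $e_1$, as it does in $H$.

By Whitney's theorem, a 3-connected planar graph has a unique embedding on the sphere up to reflection. So $H$ is drawn with the correct orientation and outer face. The same is clear if $H$ is a triangle. The edge $e_2$ is drawn above everything else, so $L$ is also embedded correctly.

The two diagonals of a kite cross each other and nothing else. They therefore lie in a face incident with all four of their ends. Two faces of a 3-connected plane graph share at most two vertices, so this face is the kite itself. This completes the proof of Proposition 7. ∎

## 5. Proof of Theorem 1

If the embedding of $G$ is not reduced, apply Lemma 4(a). Extend $G$ to a tame lens by Lemma 4(b), and take a good drawing of it. Delete everything that does not belong to $G$. What remains is a clean drawing of the reduced embedding, with one bend per edge and with all crossings between horizontal and vertical segments.

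**Grid size.** Let $E'$ be the set of edges of $G$ that do not pass vertically through a crossing. These edges form a simple plane graph, so $|E'|\le3n-6$.

An edge outside $E'$ has only one bend, so its vertical part ends at a vertex. Its bend and its crossing have the $x$-coordinate of that vertex. The nodes thus have at most $n+|E'|\le4n-6$ distinct $x$-coordinates. The same bound holds for the $y$-coordinates.

Replace each coordinate by its rank, starting from 0. By Lemma 5, this gives the required drawing in $[0,4n-7]^2$, with all crossings at grid points.

**Running time.** The decomposition into prime lenses is the hierarchical contraction of [3]. Classes of parallel edges are found by radix sort and ordered by one scan of the rotation lists. Each cut then takes a constant number of list operations. The pieces partition the inner faces, so their total size is $O(n)$. Their canonical orderings take linear time in total.

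We store a drawing as a linked list of columns and a linked list of rows, so respacing costs nothing. In Section 4.3, every new column or row is inserted next to a known one. The coordinates near zero go immediately before the column of $b^*$ and the row of $a^*$. The other new coordinates go next to those of a covered vertex. Each node is covered at most once.

A substitution splices the lists of a piece into the column and row of a bend. If we process the pieces from the outside in, each is rotated and spliced only once. Ranks are computed at the end. The total time is $O(n)$. ∎

## 6. Proof of Theorem 2

Extend $G$ to a lens $L$ by Lemma 4(b), without changing its embedding. Tameness is not needed here. The multigraph $L$ is 2-connected. Compute an $st$-numbering with the poles first and last, and direct every edge towards its higher end.

We use two standard facts about plane $st$-graphs, which may have parallel edges; see [15, 16] and [8, Chapter 4].

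1. Every inner face is bounded by two directed paths from its lowest vertex to its highest vertex.
2. An embedding-preserving *visibility representation* can be computed in linear time. Vertices are disjoint horizontal bars at the heights given by the numbering. Edges are internally disjoint vertical segments that meet bars only at their ends.

In each kite, with lowest vertex $s$ and highest vertex $t$, insert two auxiliary edges $d_1,d_2$ from $s$ to $t$. Take a visibility representation of the resulting graph. The region between $d_1$ and $d_2$ is an empty rectangle.

Let $l$ and $r$ be the other two vertices of the kite, with $l$ lower than $r$. Name the auxiliary edges so that $d_1$ is on the side of $l$. At the height of $l$, the boundary of the face between $d_1$ and $l$ consists only of a point of $d_1$ and part of the bar of $l$. So a horizontal segment inside this face joins them. The same holds for $r$ and the auxiliary edge on its side. Draw the diagonals as follows.

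- *The boundary paths are $s,l,t$ and $s,r,t$.* Draw $st$ along $d_1$. Draw $lr$ horizontally from $l$ to $d_2$, up along $d_2$ to the height of $r$, and horizontally to $r$.
- *The boundary paths are $s,l,r,t$ and $s,t$.* Draw $sr$ up along $d_1$ to the height of $r$, and horizontally to $r$. Draw $lt$ horizontally from $l$ to $d_2$, and up along $d_2$ to $t$.

In both cases the diagonals stay inside the kite. They cross exactly once, on $d_1$ at the height of $l$.

Delete everything that does not belong to $G$. Each of the $m$ remaining edges has exactly one vertical part. Each end of that part lies on a bar or is joined horizontally to a bar.

Choose one point on each bar. Apply an increasing homeomorphism of the $x$-axis that sends the abscissae of these points and of the vertical parts to consecutive integers. Apply one of the $y$-axis that sends the heights of the bars to $0,3,\dots,3n-3$. Now replace each bar by its chosen point:

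- extend each horizontal segment that ends at the bar along the bar to the chosen point;
- shorten each vertical segment that ends on the bar by one unit, and join its new end straight to the chosen point.

The new segments lie within vertical distance one of the bar, over its $x$-range. Before the change, this rectangle met only segments ending on the bar, because all horizontal segments and all ends of vertical segments have heights divisible by 3. The rectangles of different bars are disjoint. So no crossing is created or destroyed, and the embedding is preserved.

Every edge now has at most two bends, and all nodes are integer points. Since $m\le4n-8$ for 1-planar graphs [14], the width is less than $m+n<5n$. The height is less than $3n$. All steps take linear time. ∎

## 7. Proof of Proposition 3

For $N\ge2$, let $T_N$ be the Cartesian product of a triangle and an $N$-vertex path. It is planar and 3-connected, with $3N$ vertices and $6N-3$ edges. Replace each edge by four internally disjoint paths of length two. The resulting planar graph has $n=27N-12$ vertices.

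In any 1-planar drawing, each of these paths crosses at most two others. Haxell's theorem [11] states that if the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class. Apply it with $\Delta=2$ to the crossing graph of the paths. We obtain one path for each edge of $T_N$ such that no two chosen paths cross. These paths form a plane drawing of $T_N$.

The embedding of $T_N$ on the sphere is unique up to reflection. So, for any choice of outer face, at least $N/2$ of its $N$ disjoint triangles are nested. Any $j$ disjoint nested polygons with integer corners need width and height at least $2j-1$. Hence both dimensions are at least $N-1=\Omega(n)$. ∎

## 8. What remains open

Theorem 1 reroutes some edges when the given embedding is not reduced. Theorem 2 preserves every embedding but uses two bends. We do not settle whether one bend and polynomial area suffice when a non-reduced embedding must be preserved.
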